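# Brown representability from the existence of gluings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chorny proved that a contravariant functor from spaces to spaces is representable if it takes coproducts to products and homotopy pushouts to homotopy pullbacks. We show that the pullback axiom can be replaced by the mere existence of gluings on cubes, on any presentable ∞-category. More precisely, given the wedge axiom and $m\ge2$, gluings exist on $(m+1)$-cubes if and only if the functor receives an $m$-connected map from a representable functor. For functors on finite complexes and every $m\ge1$, the same holds when the homotopy sets have cardinality at most $\aleph_m$, and it fails at $\aleph_{m+1}$. In particular, the countability hypothesis in Brown's theorem on finite complexes can be relaxed to $\aleph_1$ but not to $\aleph_2$. We also treat polynomial functors.

## 1. Introduction

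We use the language of ∞-categories [HTT], so all limits and colimits are homotopy limits and colimits. Write $\mathcal S$ for spaces, $\mathcal P(\mathcal A)$ for presheaves of spaces on $\mathcal A$, and $R_Y=\operatorname{Map}(-,Y)$. A map of spaces is *$k$-connected* if its fibres are $(k-1)$-connected. *Surjective* means $0$-connected, that is, surjective on $\pi_0$.

### Known results

**Functors on all objects.** Chorny [Ch, Theorem 4.1] proved that a small functor $F:\mathcal S^{op}\to\mathcal S$ taking coproducts to products and pushouts to pullbacks is representable. Smallness is unnecessary (Goodwillie, see [Ch, Remark 4.3]). The source may be any presentable ∞-category $\mathcal C$ (Lurie [HTT, 5.5.2.2]). Blanc and Chorny [BC] give enriched versions.

The weakest gluing hypothesis I know of for general presentable $\mathcal C$ is that of Nguyen, Raptis and Schrade [NRS]. For $m\ge2$, they consider functors from the homotopy $m$-category of $\mathcal C$ to $(m-1)$-truncated spaces. Such a functor is representable if it takes coproducts to products and its Mayer–Vietoris maps $F(D)\to F(B)\times_{F(A)}F(C)$ are $(m-1)$-connected.

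All these results assume some uniqueness of gluings. Brown's original axiom [Br] asks only that the Mayer–Vietoris map be surjective. On unpointed spaces this is not enough, even for set-valued functors (Heller [He, Proposition 2.1]).

**Functors on finite complexes.** Chorny's second theorem [Ch, Theorem 4.9] represents reduced functors on finite spaces that take pushouts to pullbacks. A set-valued functor on finite pointed connected complexes satisfying Brown's axioms is representable if its values are countable [Br], or if it is group-valued (Adams [Ad]; see also [Ho]). For triangulated categories, cardinality bounds and counterexamples are studied in [CKN, MR].

**Polynomial functors.** Malkiewich [Ma] showed that finitary $n$-excisive contravariant functors on spaces, and on spaces over a base, are determined by their values on sets with at most $n$ points.

### New results

Given maps $A\to B_i$ for $i\in I$ and a subset $S\subseteq I$, let $B_S$ be the pushout under $A$ of the $B_i$ with $i\in S$. Thus $B_\emptyset=A$. If $|I|=r$ is finite, $S\mapsto B_S$ is the *strongly cocartesian $r$-cube* with *base* $A$ and *arms* $B_i$. Its *gap map* for a contravariant functor $F$ is
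$$F(B_I)\longrightarrow \lim_{S\subsetneq I}F(B_S).$$
For $m\ge1$, consider the following axioms.

- **$(G_m)$** The gap map of every strongly cocartesian $(m+1)$-cube is surjective.
- **$(G_1^+)$** For every small family $A\to B_i$, the map $F(B_I)\to\lim_{|S|\le1}F(B_S)$ is surjective.
- **$(W_m)$** The map $F(\coprod X_i)\to\prod F(X_i)$ is $m$-connected for every small family, including the empty one.

We write $(W_m^f)$ for $(W_m)$ restricted to finite families. Axiom $(G_1)$ is Brown's Mayer–Vietoris axiom.

Call $F$ *$m$-representable* if there is a natural map $R_Y\to F$ that is $m$-connected at every object.

**Theorem A.** *Let $\mathcal C$ be presentable and let $F:\mathcal C^{op}\to\mathcal S$ be any functor.*

1. *For $m\ge2$ the following are equivalent:*
   - *(a) $F$ is $m$-representable;*
   - *(b) $F$ satisfies $(W_m)$ and $(G_m)$;*
   - *(c) $F$ satisfies $(W_m)$, and the gap maps of pushout squares are $(m-1)$-connected.*
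2. *$F$ is representable if and only if it takes coproducts to products and satisfies $(G_m)$ for infinitely many $m$.*
3. *$F$ is representable if and only if $F(\emptyset)\simeq *$ and $F$ satisfies $(G_1^+)$ and every $(G_m)$.*

Parts (2) and (3) strengthen the theorems of Chorny and Lurie. In (3), every hypothesis other than the normalisation at $\emptyset$ is a surjectivity statement on $\pi_0$.

For truncated functors with the exact wedge axiom, (c)⇒(a) is essentially the theorem of [NRS]. The main new implication is (b)⇒(c). Examples in Section 4 show that all three parts are sharp.

Now let $\mathcal K$ be a small ∞-category with finite colimits. For functors on $\mathcal K$, we allow $Y\in\operatorname{Ind}(\mathcal K)$ in the definition of $m$-representability. When $\mathcal K$ is the ∞-category of finite spaces, $Y$ is thus an arbitrary space.

**Theorem B.** *Let $m\ge1$.*

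1. *Suppose that a skeleton of the homotopy category of $\mathcal K$ has at most $\aleph_m$ morphisms. Let $F:\mathcal K^{op}\to\mathcal S$ satisfy $(W_m^f)$ and $(G_m)$. If all the sets $\pi_0F(K)$ and $\pi_1(F(K),x)$ have cardinality at most $\aleph_m$, then $F$ is $m$-representable.*
2. *On finite spaces there is a functor satisfying $(W_m^f)$ and $(G_m)$, with all homotopy sets of cardinality at most $\aleph_{m+1}$, that is not $m$-representable.*
3. *Let $H$ be a set-valued contravariant homotopy functor on finite pointed connected CW complexes, satisfying the finite wedge axiom and the Mayer–Vietoris axiom. If $|H(K)|\le\aleph_1$ for all $K$, then $H\cong[-,Y]_*$ for some pointed space $Y$. This is false with $\aleph_2$ in place of $\aleph_1$.*

No additional set-theoretic hypothesis is used. To my knowledge these thresholds are new, including the classical case (3).

Finally, for $n\ge1$ consider the wedge axiom of degree $n$:

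- **$(\Pi_n)$** The map $F(\coprod_{i\in I}X_i)\to\lim_{S\subseteq I,\,|S|\le n}F(\coprod_{i\in S}X_i)$ is always an equivalence.

For a small ∞-category $\mathcal A$, let $\mathcal A_n\subseteq\mathcal P(\mathcal A)$ be the full subcategory of coproducts of at most $n$ representables. For $Y\in\mathcal P(\mathcal A_n)$ put
$$R^n_Y(X)=\operatorname{Map}_{\mathcal P(\mathcal A_n)}(R_X|_{\mathcal A_n},Y).$$

**Theorem C.** *The assignment $Y\mapsto R^n_Y$ is an equivalence from $\mathcal P(\mathcal A_n)$ to the ∞-category of functors $\mathcal P(\mathcal A)^{op}\to\mathcal S$ that satisfy $(\Pi_n)$ and $(G_m)$ for all $m\ge n$.*

For $\mathcal A=*$, the category $\mathcal A_n$ consists of the sets with at most $n$ points. The improvement on [Ma] is that excision is replaced by the existence of gluings, and the filtered colimit axiom by $(\Pi_n)$.

## 2. Facts about connectivity

We use the following standard facts, for $k\ge0$.

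- **(F1)** The $k$-connected maps are closed under composition, base change, products, retracts and filtered colimits. A map $U\to V$ is $(k+1)$-connected if and only if it is surjective and its diagonal $U\to U\times_VU$ is $k$-connected.
- **(F2)** If $f$ and $gf$ are $k$-connected, so is $g$. If $g$ and $gf$ are $(k+1)$-connected, then $f$ is $k$-connected.
- **(F3)** A map $U\to V$ is $k$-connected if and only if $U\to U^{S^j}\times_{V^{S^j}}V$ is surjective for $-1\le j<k$. Here $S^{-1}=\emptyset$.
- **(F4)** Over a finite poset whose nerve has dimension at most $k$, an objectwise $k$-connected map of diagrams induces a surjection on limits.
- **(F5)** In a continuous well-ordered tower whose successor maps are $k$-connected, the map from the limit to the first stage is $k$-connected.

Fact (F4) is obstruction theory, and (F5) follows from the lifting property (F3). The poset of proper subsets of an $(m+1)$-element set has dimension $m$.

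## 3. Existence of gluings implies uniqueness

In this section the source of $F$ is any ∞-category with finite colimits. The principle that relative surjectivity implies injectivity is familiar from concordance theory [MW]. The following lemma is a version of it for cubes.

**Lemma 3.1.** *Let $r\ge2$ and $k\ge0$. Suppose that the gap maps of all strongly cocartesian $r$-cubes and $(r+1)$-cubes are $k$-connected. Then those of the $r$-cubes are $(k+1)$-connected.*

*Proof.* Take an $r$-cube with base $A$ and arms $B$ and $B_i$ for $i\in J=\{1,\dots,r-1\}$. For $Z$ under $A$, put
$$P(Z)=F(Z\sqcup_AB_J),\qquad Q(Z)=\lim_{T\subsetneq J}F(Z\sqcup_AB_T).$$
There is a natural map $P\to Q$. For $g:Z\to Z'$ under $A$, the map
$$\gamma(g):P(Z')\to P(Z)\times_{Q(Z)}Q(Z')$$
is the gap map of the $r$-cube with base $Z$ and arms $Z'$ and $Z\sqcup_AB_i$. It is therefore $k$-connected. We must show that $\gamma(A\to B)$ is $(k+1)$-connected.

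Let $D=B\sqcup_AB$, with fold map $\nabla:D\to B$. The $(r+1)$-cube with base $A$ and arms $B,B,B_1,\dots,B_{r-1}$ has the $k$-connected gap map
$$\delta:P(D)\to\bigl(P(B)\times_{P(A)}P(B)\bigr)\times_{Q(B)\times_{Q(A)}Q(B)}Q(D).$$

Fix $q\in Q(B)$. For each factorisation $A\to Z\to B$ of the given map, let $H(Z)$ be the fibre of $P(Z)\to Q(Z)$ over the restriction of $q$. The diagonal of $H(B)\to H(A)$ factors as
$$H(B)\xrightarrow{\ \nabla^*\ }H(D)\longrightarrow H(B)\times_{H(A)}H(B).$$
The first map is a base change of $\gamma(\nabla)$, and the second is a base change of $\delta$. Hence the diagonal is $k$-connected.

The map $H(B)\to H(A)$ is a base change of $\gamma(A\to B)$, so it is surjective. By (F1) it is $(k+1)$-connected. As $q$ varies, these are the maps induced by $\gamma(A\to B)$ on the fibres over $Q(B)$. Thus $\gamma(A\to B)$ is $(k+1)$-connected. ∎

**Corollary 3.2.** *If $F$ satisfies $(G_n),\dots,(G_{n+k})$, then the gap maps of strongly cocartesian $(n+1)$-cubes are $k$-connected. If $F$ satisfies $(G_m)$ for all $m\ge n$, they are equivalences.*

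*Proof.* Induct on $k$, for all $n$ at once, using Lemma 3.1. ∎

With the wedge axiom, a single $(G_m)$ implies the earlier ones. The proof cuts a mapping cylinder in two places, a device borrowed from manifold calculus (compare the "layer cakes" of [Ma]).

**Lemma 3.3.** *For $m\ge2$, the axioms $(W_m^f)$ and $(G_m)$ imply $(G_{m-1})$.*

*Proof.* Take an $m$-cube with base $A$ and arms $B$ and $B_i$ for $i\in J=\{1,\dots,m-1\}$. For $T\subseteq J$ consider the square
$$\begin{array}{ccc}
B\sqcup A\sqcup B_T&\longrightarrow&B\sqcup B_T\\
\downarrow&&\downarrow\\
B\sqcup B_T&\longrightarrow&B\sqcup_AB_T.
\end{array}$$
The top map sends the middle summand to $B$, and the left map sends it to $B_T$. This square is a pushout. It is obtained from the square for $T=\emptyset$ by cobase change along $A\to B_T$ on the last summand. So, as $T$ varies, these squares form a strongly cocartesian $(m+1)$-cube $\mathcal X$.

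Let $\mathcal Y$ be the cube obtained from $F\mathcal X$ by replacing $F(B\sqcup B_T)$ with $F(B)\times F(B_T)$, and $F(B\sqcup A\sqcup B_T)$ with $F(B)\times F(A)\times F(B_T)$. The comparison $F\mathcal X\to\mathcal Y$ is objectwise $m$-connected. By $(G_m)$ and (F4), the gap map of $\mathcal Y$ is surjective.

We compute its target. In the square of $\mathcal Y$ indexed by $T$, the pullback of the three product terms is $U_T=F(B)\times_{F(A)}F(B_T)$. So the target is
$$U_J\times_{\lim U_T}\lim F(B\sqcup_AB_T),$$
with both limits taken over $T\subsetneq J$. This poset is contractible, since $J\neq\emptyset$. Hence $\lim U_T=F(B)\times_{F(A)}\lim F(B_T)$, and therefore
$$U_J=F(B_J)\times_{\lim F(B_T)}\lim U_T.$$
The target is thus $F(B_J)\times_{\lim F(B_T)}\lim F(B\sqcup_AB_T)$. This identifies the gap map of $\mathcal Y$ with that of the original $m$-cube. ∎

**Corollary 3.4.** *If $F$ satisfies $(W_m^f)$ and $(G_m)$, then the gap maps of pushout squares are $(m-1)$-connected.*

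*Proof.* Lemma 3.3 gives $(G_1),\dots,(G_m)$. Apply Corollary 3.2. ∎

This already strengthens Chorny's second theorem. Suppose that $F:\mathcal K^{op}\to\mathcal S$ takes finite coproducts to products and satisfies infinitely many $(G_m)$. Then $F$ takes finite colimits to limits, so it is represented by an object of $\operatorname{Ind}(\mathcal K)$ [HTT, 5.3.5.4].

## 4. Proof of Theorem A

**Lemma 4.1.** *An $m$-representable functor satisfies $(G_m)$ and $(W_m)$. On a source with only finite colimits, it satisfies $(G_m)$ and $(W_m^f)$.*

*Proof.* Let $R_Y\to F$ be $m$-connected. For a strongly cocartesian $(m+1)$-cube, the map
$$R_Y(B_I)\simeq\lim_{S\subsetneq I}R_Y(B_S)\to\lim_{S\subsetneq I}F(B_S)$$
is surjective by (F4). It factors through the gap map of $F$, which gives $(G_m)$.

The composite $R_Y(\coprod X_i)\to F(\coprod X_i)\to\prod F(X_i)$ is a product of $m$-connected maps. So (F2) gives the wedge axiom. ∎

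A *pair* $(Y,u)$ is an object $Y$ with a point $u\in F(Y)$, or equivalently a map $R_Y\to F$. Maps of pairs are maps over $F$.

A *problem* for $(Y,u)$ along an arrow $A\to B$ is a component of $R_Y(A)\times_{F(A)}F(B)$. It is *solved* if it lies in the image of $R_Y(B)$. The pair is *$\mathcal K$-saturated* if all problems along arrows of $\mathcal K$ are solved. Maps of pairs carry problems to problems, and solved problems to solved problems.

**Lemma 4.2.** *Let $m\ge1$, and let $\mathcal K$ be a full subcategory of the source that is closed under finite colimits. Suppose that on $\mathcal K$ the functor $F$ satisfies $(W_m^f)$ and has $(m-1)$-connected gap maps for pushout squares. If $(Y,u)$ is $\mathcal K$-saturated, then $R_Y(K)\to F(K)$ is $m$-connected for all $K\in\mathcal K$.*

*Proof.* Let $S^j\otimes K$ be the colimit of the constant diagram $K$ over $S^j$. Let $e_j:F(S^j\otimes K)\to F(K)^{S^j}$ be the canonical map. By $(W_m^f)$, both $e_{-1}$ and $e_0$ are $m$-connected. For $1\le j<m$, the map $e_j$ factors as
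$$F(S^j\otimes K)\to F(K)\times_{F(S^{j-1}\otimes K)}F(K)\to F(K)\times_{F(K)^{S^{j-1}}}F(K).$$
The first map is $(m-1)$-connected. The second is a base change of the diagonal of $e_{j-1}$. By induction, $e_j$ is $(m-j)$-connected. In particular, $e_j$ is $1$-connected for $-1\le j<m$.

For such $j$ consider
$$R_Y(K)\to R_Y(S^j\otimes K)\times_{F(S^j\otimes K)}F(K)\to R_Y(K)^{S^j}\times_{F(K)^{S^j}}F(K).$$
The first map is surjective by saturation along $S^j\otimes K\to K$. The second is a base change of the diagonal of $e_j$, so it is surjective too. Now apply (F3). ∎

### Part (1)

Lemma 4.1 gives (a)⇒(b), and Corollary 3.4 gives (b)⇒(c).

For (c)⇒(a) we use Brown's method of attaching cells. The use of $\pi_1$ to detect equivalences follows [AC, NRS], and the reduction by localisation follows [NRS]. Assume first that $\mathcal C=\mathcal P(\mathcal A)$, and let $\mathcal K$ be its subcategory of compact objects.

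*Step 1: every pair $(Y_0,u_0)$ maps to a $\mathcal K$-saturated pair.*

Given $(Y_t,u_t)$, let $\lambda$ run through its problems along a set of representatives of the arrows of $\mathcal K$. Write $A_\lambda\to B_\lambda$ for the corresponding arrow, and put
$$Y_{t+1}=Y_t\sqcup_{\coprod A_\lambda}\coprod B_\lambda.$$
Both maps in
$$F(Y_{t+1})\to F(Y_t)\times_{F(\coprod A_\lambda)}F\bigl(\textstyle\coprod B_\lambda\bigr)\to F(Y_t)\times_{\prod F(A_\lambda)}\prod F(B_\lambda)$$
are surjective, the second by $(W_m)$ and (F4). The point $u_t$ and the problems define a point of the last space. Lift it to $u_{t+1}$. Then all these problems become solved in $(Y_{t+1},u_{t+1})$.

The colimit $Y=\operatorname{colim}_tY_t$ is the pushout of the telescope diagram
$$\coprod_{t\text{ even}}Y_t\leftarrow\coprod_tY_t\to\coprod_{t\text{ odd}}Y_t.$$
The same argument therefore shows that $F(Y)\to\lim_tF(Y_t)$ is surjective. Lift the compatible sequence $(u_t)$ to $u\in F(Y)$. By compactness, every problem for $(Y,u)$ along an arrow of $\mathcal K$ comes from a finite stage. Hence it is solved.

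*Step 2: every map $(Y,u)\to(Y',u')$ of $\mathcal K$-saturated pairs is an equivalence.*

By Lemma 4.2, and since $m\ge2$, the map $R_Y(K)\to R_{Y'}(K)$ is bijective on $\pi_0$ and on all $\pi_1$ for $K\in\mathcal K$.

Taking $K=a\in\mathcal A$ shows that $Y(a)\to Y'(a)$ is bijective on $\pi_0$ and $\pi_1$. Taking $K=S^j\otimes a$ shows that it is bijective on the $\pi_1$-orbits in $\pi_j$. An equivariant homomorphism that is bijective on orbits is surjective and has trivial kernel. So $Y(a)\to Y'(a)$ is an equivalence.

*Step 3: a $\mathcal K$-saturated pair $(Y,u)$ is $\mathcal C$-saturated.*

Take a problem along any arrow $A\to B$. The gap map for $Y\sqcup_AB$ is surjective, so the problem becomes solved in some pair $(Y\sqcup_AB,v)$ under $(Y,u)$. By Step 1 this pair maps to a $\mathcal K$-saturated pair $(Y',u')$. By Step 2 the composite $(Y,u)\to(Y',u')$ is an equivalence. So the problem was already solved.

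Pairs exist because $F(\emptyset)\neq\emptyset$. Steps 1 and 3, and Lemma 4.2 applied to $\mathcal C$ itself, now prove (a).

*Step 4: general $\mathcal C$.*

Write $\mathcal C$ as a reflective subcategory of some $\mathcal P(\mathcal A)$, with reflector $L$ [HTT, 5.5.1.1]. Since $L$ preserves colimits, $FL$ satisfies (c). So there is an $m$-connected map $R_Y\to FL$.

Since $[-,Y]\cong\pi_0FL$, the map $[LY,Y]\to[Y,Y]$ is bijective. Hence $Y$ is a retract of $LY$, and so it lies in $\mathcal C$. Restricting $R_Y\to FL$ to $\mathcal C$ proves (a). ∎

### Parts (2) and (3)

The conditions are clearly necessary. By [HTT, 5.5.2.2], it suffices to show that they force $F$ to take coproducts to products and pushouts to pullbacks. For (2), this follows from Corollary 3.4.

For (3), Corollary 3.2 shows that $F$ takes pushouts to pullbacks. Let $\Sigma$ be the class of maps equivalent to one of those in $(G_1^+)$. We claim that $\Sigma$ is closed under taking diagonals.

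Given a family $A\to B_i$, put $D=B_I$. The diagonal of $F(D)\to\lim_{|S|\le1}F(B_S)$ is
$$F(D)\to\lim_{|S|\le1}\bigl(F(D)\times_{F(B_S)}F(D)\bigr)\simeq\lim_{|S|\le1}F(D\sqcup_{B_S}D).$$
This is the map in $\Sigma$ for the family $D\sqcup_AD\to D\sqcup_{B_i}D$, whose pushout is $D\sqcup_DD=D$. This proves the claim.

All maps in $\Sigma$ are surjective. By (F1) and induction, they are $k$-connected for every $k$, so they are equivalences. Taking $A=\emptyset$ shows that $F$ takes coproducts to products. ∎

### Sharpness

Take $\mathcal C=\mathcal S$.

*Part (1) fails for $m=1$.* Heller's non-representable set-valued functor [He, Proposition 2.1] satisfies $(W_1)$ and $(G_1)$. If it were $1$-representable, it would be isomorphic to some $[-,Y]$.

*Finitely many $(G_m)$ do not suffice in (2).* The functor $\tau_{\le m-1}\operatorname{Map}(-,K(\mathbb Z,m))$ takes coproducts to products. It satisfies $(G_1),\dots,(G_m)$ by Lemma 4.1. It is contractible at a point but not at $S^m$, so it is not representable.

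*No $(G_r)$ with $r\ge2$ can be omitted in (3).* Put $E=K(\mathbb Z,r-1)$. Let $F(\emptyset)=*$, and let $F$ be constant with value $E$ on nonempty spaces. Axiom $(G_1^+)$ holds since $E$ is connected. The gap map of an $(m+1)$-cube is an equivalence unless the base is empty and all arms are nonempty. In that case it is $E\to E^{S^{m-1}}$. So $(G_m)$ holds exactly when $m\ne r$.

## 5. Representability up to $\aleph_m$

We need a nonabelian form of Goblot's vanishing theorem for derived limits [Go]. The proof uses the same induction.

**Lemma 5.1.** *Let $J$ be a directed poset with $|J|\le\aleph_d$, and let $k\ge d\ge0$. If all transition maps of $\Psi:J^{op}\to\mathcal S$ are $k$-connected, then each projection $\lim\Psi\to\Psi_j$ is $(k-d)$-connected.*

*Proof.* For $d=0$, choose a cofinal sequence starting at $j$ and apply (F5).

For $d>0$, write $J$ as a continuous increasing union of directed subsets $J_\alpha$, for $\alpha<\omega_d$, each containing $j$ and of size at most $\aleph_{d-1}$. Put $L_\alpha=\lim\Psi|_{J_\alpha}$. By induction, $L_\alpha\to\Psi_j$ is $(k-d+1)$-connected. By (F2), $L_{\alpha+1}\to L_\alpha$ is $(k-d)$-connected. The tower $(L_\alpha)$ is continuous with limit $\lim\Psi$, so (F5) finishes the proof. ∎

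Let $F$ be as in Theorem B(1). By Corollary 3.4, its gap maps for pushout squares in $\mathcal K$ are $(m-1)$-connected. Extend $F$ to $\operatorname{Ind}(\mathcal K)\subseteq\mathcal P(\mathcal K)$ by
$$F(X)=\operatorname{Map}_{\mathcal P(\mathcal K)}(X,F).$$
This extension takes filtered colimits to limits.

An $\aleph_m$-compact object $X\in\operatorname{Ind}(\mathcal K)$ is a retract of an object
$$\operatorname{colim}_{j\in J}K_j,\qquad K_j\in\mathcal K,\quad J\text{ directed},\quad |J|\le\aleph_{m-1}.\tag{1}$$
Indeed, $X$ is a colimit of objects of $\mathcal K$ over some directed poset. That poset is the $\aleph_m$-filtered union of its directed subsets of size less than $\aleph_m$. So the identity of $X$ factors through the colimit over one of them.

**Lemma 5.2.** *Let $X$ be $\aleph_m$-compact, let $A\to B$ be an arrow of $\mathcal K$, and let $A\to X$ be any map. Then $F(X\sqcup_AB)\to F(X)\times_{F(A)}F(B)$ is surjective.*

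*Proof.* The assertion passes to retracts, so assume that $X$ has the form (1). After passing to a cofinal subset, we may assume that $J$ has a least element $j_0$ and that $A\to X$ factors through $K_{j_0}$. Put $L_j=K_j\sqcup_AB$.

The map in question is the limit of the surjections
$$F(L_j)\to F(K_j)\times_{F(A)}F(B).$$
Its fibre over a given point is therefore $\lim\Psi_j$, where $\Psi_j$ is the corresponding nonempty fibre at stage $j$.

For $j\le j'$ we have $L_{j'}=K_{j'}\sqcup_{K_j}L_j$. The gap map
$$F(L_{j'})\to F(K_{j'})\times_{F(K_j)}F(L_j)$$
is $(m-1)$-connected. It is a map over $F(K_{j'})\times_{F(A)}F(B)$, and on fibres it induces $\Psi_{j'}\to\Psi_j$. So these transition maps are $(m-1)$-connected. Lemma 5.1 with $k=d=m-1$ shows that $\lim\Psi_j\ne\emptyset$. ∎

*Proof of Theorem B(1).* Fix at most $\aleph_m$ representatives of the arrows of $\mathcal K$. If $X$ is $\aleph_m$-compact, then (1) gives $|\pi_0R_X(A)|\le\aleph_m$ for all $A\in\mathcal K$. With the bounds on $\pi_0F(B)$ and $\pi_1F(A)$, this shows that a pair $(X,u)$ has at most $\aleph_m$ problems along the chosen arrows.

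We build a continuous chain of pairs $(X_\alpha,u_\alpha)$, for $\alpha<\omega_m$, with each $X_\alpha$ being $\aleph_m$-compact. As each pair is built, list its problems in a sequence of length $\omega_m$, allowing repetitions. Fix a surjection
$$\omega_m\to\omega_m\times\omega_m,\qquad \alpha\mapsto(\beta(\alpha),\gamma(\alpha)),$$
with $\beta(\alpha)\le\alpha$.

Start with $X_0=\emptyset$ and any $u_0$. At step $\alpha$, take problem number $\gamma(\alpha)$ of stage $\beta(\alpha)$, say along $A\to B$, and carry it to stage $\alpha$. Put $X_{\alpha+1}=X_\alpha\sqcup_AB$. Lemma 5.2 gives a point $u_{\alpha+1}$ extending $u_\alpha$ for which this problem is solved.

At limit ordinals take colimits, which is possible because $F$ takes filtered colimits to limits. Every stage is $\aleph_m$-compact, since only colimits of size less than $\aleph_m$ are used.

Let $(Y,u)$ be the colimit of the whole chain. Each of its problems comes from some stage and is solved at a later one. So $(Y,u)$ is $\mathcal K$-saturated, and Lemma 4.2 completes the proof. ∎

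The positive half of Theorem B(3) is the case $m=1$. Finite pointed connected complexes are closed under finite colimits of pointed spaces, and their homotopy category is essentially countable. For a set-valued functor, $(W_1^f)$ and $(G_1)$ are Brown's axioms, and a $1$-connected map $R_Y\to H$ gives $[-,Y]_*\cong H$.

## 6. Failure at $\aleph_{m+1}$

Fix $m\ge1$. Let $\kappa=\aleph_{m+1}$, and let $J$ be the poset of finite subsets of $\kappa$. We use the following theorem.

> **Goblot–Mitchell** [Go, Mi]. On inverse systems of abelian groups over a directed poset of cofinality $\aleph_d$, with $d$ finite, $\lim^i$ vanishes for $i>d+1$, and $\lim^{d+1}$ is not identically zero.

Thus over $J$ we have $\lim^{m+3}=0$ and $\lim^{m+2}\neq0$.

### A nonzero derived limit

Consider the aspherical $2$-complex $M$ and its finite subcomplexes $M_S$ for $S\in J$:
$$M=\Bigl(\bigvee_{s\in\kappa}S^1\Bigr)\times S^1,\qquad M_S=\Bigl(\bigvee_{s\in S}S^1\Bigr)\times S^1.$$

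**Lemma 6.1.** *There is a $\pi_1M$-module $N$ with $|N|\le\kappa$ and $\lim^m_{S\in J}H^2(M_S;N)\ne0$.*

*Proof.* For $T\in J$, let $\mathbb Z_T$ be the projective inverse system with value $\mathbb Z$ at the subsets of $T$ and $0$ elsewhere. The constant system $\mathbb Z$ has the bar resolution
$$P_i=\bigoplus_{T_0\subseteq\dots\subseteq T_i}\mathbb Z_{T_0},$$
and $\lim^i=\operatorname{Ext}^i(\mathbb Z,-)$.

Let $Q$ be the image of $P_{m+2}\to P_{m+1}$. If $\lim^{m+2}Q$ vanished, the inclusion $Q\subseteq P_{m+1}$ would split. Then $\mathbb Z$ would have projective dimension at most $m+1$, contrary to the theorem above. So $\lim^{m+2}Q\ne0$. Since $\lim^{m+3}=0$, it follows that $\lim^{m+2}P\neq0$ for $P=P_{m+2}$.

Write $P=\bigoplus_{\lambda\in\Lambda}\mathbb Z_{T_\lambda}$, where $|\Lambda|=\kappa$. Put $N=\bigoplus_\lambda\mathbb Ze_\lambda$. Let the loop $s\in\kappa$ act on $e_\lambda$ by $+1$ if $s\in T_\lambda$, and by $-1$ otherwise. Let the last circle factor act trivially. The subgroup of $N$ fixed by all $s\in S$ is then exactly $P(S)$.

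The cellular cochains of $M_S$ give an exact sequence of inverse systems
$$0\to P(S)\to N\xrightarrow{\ y\mapsto(sy-y)_{s\in S}\ }N^S\to H^2(M_S;N)\to0.$$
The constant system $N$ has no higher limits, because $J$ is directed. The system $S\mapsto N^S$ has none either: it is the product over $s\in\kappa$ of the systems coinduced from the group $N$ at the object $\{s\}$. Shifting dimension twice gives
$$\lim{}^m_S\,H^2(M_S;N)\cong\lim{}^{m+2}P\ne0.\qquad∎$$

### The functor

Let $K_M(N,q)\to M$ be the twisted Eilenberg–Mac Lane fibration, with fibre $K(N,q)$ and its zero section. For a finite space $K$ and a map $\rho:K\to M$, let $\Gamma(K,\rho)$ be the pointed space of lifts of $\rho$ to $K_M(N,m+2)$. Thus
$$\pi_i\Gamma(K,\rho)=H^{m+2-i}(K;\rho^*N).$$
Put $E=\tau_{\le m}\Gamma$. This is a presheaf of pointed spaces on finite spaces over $M$.

On finite spaces we have $R_M=\operatorname{colim}_SR_{M_S}$. So the limit of a presheaf on finite spaces over $M$ can be computed over the inclusions $M_S\subseteq M$.

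Since $M_S$ has dimension $2$, we have $E(M_S)=K(H^2(M_S;N),m)$. The standard formula for limits of Eilenberg–Mac Lane spaces [BK, XI.7] gives
$$\pi_0\lim E\cong\lim{}^m_S\,H^2(M_S;N)\ne0.$$
Choose $\xi\in\lim E$ outside the component of $0$. Let $\Phi(K,\rho)$ be the space of paths from $0$ to $\xi(K,\rho)$ in $E(K,\rho)$. By the choice of $\xi$,
$$\lim\Phi\simeq\lim_S\Phi(M_S)=\emptyset.\tag{2}$$

The presheaf $\Phi$ corresponds to a presheaf $F$ on finite spaces with a map $F\to R_M$, whose fibre over $\rho$ is $\Phi(K,\rho)$. By (2), this map has no section. All homotopy sets of $F(K)$ have cardinality at most $\kappa$, because this holds for $R_M(K)$ and for the fibres.

### Proof of Theorem B(2)

We first check the axioms. Write $F=\operatorname{colim}_SF_S$, where $F_S=F\times_{R_M}R_{M_S}$.

The space $E(M_S)$ is connected, so $\xi$ is homotopic to $0$ on finite spaces over $M_S$. On these spaces we therefore have a natural equivalence
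$$\Phi\simeq\Omega E\simeq\tau_{\le m-1}\Omega\Gamma.\tag{3}$$
Let $Y_S$ be the restriction of $K_M(N,m+1)$ to $M_S$. The fibres of $R_{Y_S}\to R_{M_S}$ are the spaces $\Omega\Gamma$. By (3), fibrewise truncation gives an $m$-connected map $R_{Y_S}\to F_S$.

By Lemma 4.1, each $F_S$ satisfies $(W_m^f)$ and $(G_m)$. So does $F$, because filtered colimits commute with finite limits and preserve connectivity.

Suppose now that $R_Y\to F$ is $m$-connected. The composite $R_Y\to R_M$ comes from a map $p:Y\to M$.

Let $K$ be a point or a circle. Every $\rho:K\to M$ factors through some $M_S$. By (3), the homotopy groups of $\Phi(K,\rho)$ are cohomology groups of $K$ in degrees at least $2$. So $\Phi(K,\rho)$ is contractible, and $R_Y(K)\to R_M(K)$ is $1$-connected.

The case of a point shows that $Y$ is connected and that $\pi_1p$ is onto. The case of a circle shows that $\pi_1p$ has trivial kernel. Since $M$ is an aspherical $2$-complex, $p$ has a section up to homotopy. This gives a section of $F\to R_M$, contradicting (2). ∎

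### The counterexample in Theorem B(3)

Take $m=1$. For a finite pointed connected complex $K$, the space $\operatorname{Map}_*(K,M)$ is equivalent to the set $\operatorname{Hom}(\pi_1K,\pi_1M)$. The spaces $\Phi(K,\rho)$ are also discrete. So
$$H(K)=\{(\rho,x):\rho\in\operatorname{Map}_*(K,M),\ x\in\Phi(K,\rho)\}$$
is a set-valued homotopy functor with $|H(K)|\le\aleph_2$.

Let $H_S$ be the functor obtained by using pointed maps to $M_S$. By (3),
$$H_S(K)\cong\coprod_{\rho\in[K,M_S]_*}H^2(K;\rho^*N)\cong[K,Y_S]_*,$$
where the second bijection uses $H^2(K,*;\rho^*N)\cong H^2(K;\rho^*N)$. Thus $H$ is a filtered colimit of representable functors. It therefore satisfies the finite wedge and Mayer–Vietoris axioms.

Suppose that $H\cong[-,Y]_*$. Evaluating the projection $H\to\operatorname{Hom}(\pi_1-,\pi_1M)$ at $S^1$ gives a bijection $\varphi:\pi_1Y\to\pi_1M$. Naturality for maps $S^1\to S^1\vee S^1$ shows that $\varphi$ is a homomorphism. Naturality for maps $S^1\to K$ shows that the projection sends $f:K\to Y$ to $\varphi\circ\pi_1f$.

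Since $M$ is a $2$-complex, some pointed map $M\to Y$ induces $\varphi^{-1}$. Its restrictions to the $M_S$ give a compatible family of elements of the sets $\Phi(M_S)$. This contradicts (2). ∎

## 7. Proof of Theorem C

The functor $Y\mapsto R_Y^n$ is right Kan extension from a full subcategory, so it is fully faithful. It remains to identify its image.

**The functors $R_Y^n$ satisfy the axioms.** Take a family $A\to B_i$ for $i\in I$, an integer $r\ge n$, and an object $z=a_1\sqcup\dots\sqcup a_k$ of $\mathcal A_n$. We claim that
$$\operatorname{colim}_{|S|\le r}\operatorname{Map}(z,B_S)\to\operatorname{Map}(z,B_I)$$
is an equivalence.

We have $\operatorname{Map}(z,B_S)=\prod_tB_S(a_t)$. Model the maps $A(a_t)\to B_i(a_t)$ by inclusions of simplicial sets, and the spaces $B_S(a_t)$ by the corresponding unions. A simplex of $\prod_tB_I(a_t)$ lies in the term indexed by $S$ exactly when $S$ contains a certain set $S_0$ with $|S_0|\le k\le r$.

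In each simplicial degree, the homotopy colimit is therefore a disjoint union, over the simplices, of the nerves of the posets $\{S\supseteq S_0:|S|\le r\}$. These posets have least elements, so their nerves are contractible. This proves the claim.

It follows that $R_Y^n(B_I)\simeq\lim_{|S|\le r}R_Y^n(B_S)$. Taking $A=\emptyset$ and $r=n$ gives $(\Pi_n)$. Taking $|I|=r+1$ shows that the gap maps of $(r+1)$-cubes are equivalences.

**Every functor satisfying the axioms arises in this way.** Let $F$ satisfy the axioms, and put $Y=F|_{\mathcal A_n}$. The unit $\eta:F\to R_Y^n$ is an equivalence on $\mathcal A_n$. By Corollary 3.2 and the preceding paragraph, the gap maps of $(n+1)$-cubes are equivalences for both functors.

Define classes of objects $\mathcal D_\beta$ by transfinite recursion:

- $\mathcal D_0$ consists of the coproducts of representables.
- $\mathcal D_{\beta+1}$ consists of the pushouts of spans in $\mathcal D_\beta$.
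- For a limit ordinal $\beta$, the class $\mathcal D_\beta$ consists of the coproducts of objects in earlier classes.

These classes increase, and each is closed under coproducts. Their union contains the representables and is closed under coproducts and pushouts, so it is all of $\mathcal P(\mathcal A)$.

We show by induction that $\eta$ is an equivalence on each $\mathcal D_\beta$. At $\beta=0$ this follows from $(\Pi_n)$. It also follows from $(\Pi_n)$ at limit ordinals, since a finite coproduct of objects from earlier classes lies in an earlier class.

For the successor step we use a form of Malkiewich's layer cake. Let $B\leftarrow A\to C$ be a span in $\mathcal D_\beta$. Put
$$V_0=B,\qquad V_1=\dots=V_n=A,\qquad V_{n+1}=C,\qquad V=\coprod_iV_i.$$
Form the strongly cocartesian $(n+1)$-cube with base $V$ whose $i$-th arm, for $0\le i\le n$, glues $V_i$ to $V_{i+1}$ along $A$. Its last vertex is $B\sqcup_AC$. The vertex indexed by a proper subset $S$ is
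$$B\sqcup A^{\sqcup(n-|S|)}\sqcup C,$$
which lies in $\mathcal D_\beta$. So $\eta$ is an equivalence at all these vertices. Since both gap maps are equivalences, $\eta$ is an equivalence at $B\sqcup_AC$. ∎

The resulting formula applies to every presentable $\mathcal C$. If $L:\mathcal P(\mathcal A)\to\mathcal C$ is a localisation and $F:\mathcal C^{op}\to\mathcal S$ satisfies the axioms of Theorem C, then so does $FL$. Hence $F\simeq R_Y^n|_{\mathcal C}$, with $Y=FL|_{\mathcal A_n}$.
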